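\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\Delta}
\newcommand{\FD}{\mathcal{F}(\Delta)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Id}{I_{\Delta}}
\newcommand{\Idm}{I_{\Delta}^{(m)}}
\newcommand{\JD}{J(\Delta)}
\newcommand{\JDm}{J(\Delta)^{(m)}}

\begin{document}

\title{Symbolic Powers and Lightest Bases}
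\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Varbaro and of Minh and Trung which characterizes matroids by the Cohen-Macaulayness of symbolic powers. Its only homological tool is the depth lemma.
\end{abstract}

\section{Introduction}

Let $\Id$ be the Stanley-Reisner ideal of a simplicial complex $\D$, in a polynomial ring $S$ over a field. Whether $S/\Id$ is Cohen-Macaulay depends on the topology of $\D$ and on the field. Requiring the same of every symbolic power leads instead to a purely combinatorial condition. Varbaro \cite[Theorem 2.1]{Va} and, independently, Minh and Trung \cite[Theorem 3.5]{MT} proved:

\smallskip
{\it The rings $S/\Idm$, $m\geq 1$, are all Cohen-Macaulay exactly when $\D$ is a matroid.}
\smallskip

Varbaro computes the dimension of the symbolic fiber cone, relying on the finite generation and the Cohen-Macaulayness of the symbolic Rees algebra. Minh and Trung use linear programming and Takayama's formula for local cohomology. With the same formula, Terai and Trung \cite[Theorem 3.6]{TT} showed that Serre's condition $(S_2)$ for a single $m\geq 3$ forces $\D$ to be a matroid. The simplest proofs we know are those of Bandari and Soleyman Jahan \cite[Theorem 2.1]{BS}, for the implication starting from a matroid, and of Lyle and Mantero \cite[Theorem 1.2]{LM}, for both implications. They polarize $\Idm$, use the primary decomposition of the polarization, and order the generators of its Alexander dual. For the converse, \cite{LM} also uses the passage of $(S_2)$ to the polarization and a criterion for $(S_2)$ in terms of Hochster-Huneke graphs. An inductive approach to the symbolic powers of matroids, through linkage, is due to Mantero and Nguyen \cite{MN}.

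The proof given here works directly with the monomials of $S$ and needs none of these tools. We read the exponents of a monomial as weights on the vertices. For a matroid, sorting the monomials by their lightest basis filters the quotient ring by polynomial rings of the same dimension. For the converse, one exact sequence and one explicit monomial produce the vertex required by the exchange axiom. The cleanness theorem of \cite{BS} and the result of Terai and Trung quoted above follow with little extra work (Corollaries \ref{clean} and \ref{single}). The ideas we borrow are listed in Remark \ref{credits}.

\section{The result}

\subsection{The basic objects and tools}

Our references are \cite{BH} for commutative algebra and \cite{Ox} for matroids. Throughout, $K$ is any field, $S=K[x_1,\ldots,x_n]$, $\NN=\{0,1,2,\ldots\}$, and $\D$ is a simplicial complex on $[n]=\{1,\ldots,n\}$, with set of facets $\FD\neq\emptyset$. For $A\subseteq[n]$ put $\wp_A=(x_i:i\in A)$. The {\it Stanley-Reisner ideal} of $\D$ and its {\it symbolic powers} are
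\[
\Id=\bigcap_{F\in\FD}\wp_{[n]\setminus F},\qquad \Idm=\bigcap_{F\in\FD}\wp_{[n]\setminus F}^m .
\]

For $i\in F$ and $j\notin F$ we abbreviate $(F\setminus\{i\})\cup\{j\}$ to $F-i+j$, and we call the sets $F$ and $F-i+j$ {\it adjacent}. The complex $\D$ is a {\it matroid} if it satisfies the following.

\smallskip
{\it Exchange axiom.} If $F,G\in\FD$ and $i\in F\setminus G$, then $F-i+j\in\FD$ for some $j\in G\setminus F$.
\smallskip

We use two standard facts on matroids. The facets, or {\it bases}, of a matroid have equal cardinality \cite[Section 1.2]{Ox}. The complex $\D^c$, whose facets are the complements of those of $\D$, is a matroid if and only if $\D$ is \cite[Theorem 2.1.1]{Ox}. From commutative algebra we need the basic properties of associated primes, together with \cite[Proposition 1.2.9]{BH}:

\smallskip
{\it Depth lemma.} Let $0\to L\to M\to N\to 0$ be an exact sequence of finitely generated modules over a noetherian local ring, or of finitely generated graded $S$-modules. Then
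\[
\depth M\geq\min\{\depth L,\ \depth N\},\qquad \depth N\geq\min\{\depth L-1,\ \depth M\}.
\]

\subsection{Statement and proof}

\begin{thm}[Varbaro, Minh-Trung]\label{main}
A simplicial complex $\D$ on $[n]$ is a matroid if and only if $S/\Idm$ is Cohen-Macaulay for every $m\geq 1$.
\end{thm}

As in \cite{Va}, it is convenient to work with the {\it cover ideal} $\JD=I_{\D^c}$, for which
\[
\JDm=\bigcap_{F\in\FD}\wp_F^m .
\]
Given $\alpha:[n]\to\NN$, write $x^\alpha=x_1^{\alpha(1)}\cdots x_n^{\alpha(n)}$ and $\alpha(F)=\sum_{i\in F}\alpha(i)$. Thus $x^\alpha\in\wp_F^m$ if and only if $\alpha(F)\geq m$.

To break ties, we define the {\it weights} of vertices and of sets with respect to $x^\alpha$ by
\[
w_\alpha(i)=\alpha(i)+2^{-i},\qquad w_\alpha(F)=\sum_{i\in F}w_\alpha(i).
\]
The integer part of $w_\alpha(F)$ is $\alpha(F)$, and its fractional part determines $F$. So different sets have different weights, and each monomial $x^\alpha$ has a unique {\it lightest facet}. Denoting the weight of this facet by $v(x^\alpha)$, we have
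\begin{equation}\label{member}
x^\alpha\in\JDm\iff v(x^\alpha)\geq m .
\end{equation}

For $F\in\FD$ and $\beta:F\to\NN$, let the {\it class} $C(F,\beta)$ be the set of monomials $x^\alpha$ with lightest facet $F$ and with $\alpha|_F=\beta$. The classes partition the monomials of $S$, and $v$ is constant on each class.

\begin{prop}\label{classes}
If $\D$ is a matroid, then each class $C(F,\beta)$ is the set of monomials of $u\cdot K[x_j:j\notin F]$ for some monomial $u$.
\end{prop}

\begin{proof}
We claim that $F$ is the lightest facet of $x^\alpha$ if and only if
\begin{equation}\label{local}
w_\alpha(j)>w_\alpha(i)\quad\text{for all $i\in F$ and $j\notin F$ with $F-i+j\in\FD$.}
\end{equation}
The lightest facet certainly satisfies \eqref{local}, so it suffices to show that two different facets $F$ and $G$ cannot both do so. Let $i$ be the heaviest vertex of their symmetric difference, say $i\in F\setminus G$. The exchange axiom gives $j\in G\setminus F$ with $F-i+j\in\FD$. Since $w_\alpha(j)<w_\alpha(i)$, the facet $F$ violates \eqref{local}. This proves the claim.

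Once $\alpha|_F=\beta$ is fixed, each inequality in \eqref{local} is a constant lower bound on a single exponent $\alpha(j)$ with $j\notin F$. We obtain $u$ by giving each of these exponents its least allowed value in $\NN$.
\end{proof}

The other implication rests on a connectedness property, for which $\D$ need not be assumed pure.

\begin{lemma}\label{adjacent}
Suppose that $R=S/\JDm$ is Cohen-Macaulay. Let $\alpha:[n]\to\NN$, and let $\FD=\cA\sqcup\cB$ be a partition in which each part contains a facet $H$ with $\alpha(H)<m$. Then there are adjacent facets $A\in\cA$ and $B\in\cB$ with $\alpha(A)<m$ and $\alpha(B)<m$.
\end{lemma}

\begin{proof}
Put $P=\bigcap_{A\in\cA}\wp_A^m$ and $Q=\bigcap_{B\in\cB}\wp_B^m$. The monomial $x^\alpha$ lies in neither of these monomial ideals, so it is nonzero in $S/(P+Q)$. Its annihilator $(P+Q):x^\alpha$ is therefore contained in an associated prime $\qq$ of $S/(P+Q)$. Since $\qq$ contains $P:x^\alpha=\bigcap_{A\in\cA}(\wp_A^m:x^\alpha)$, it contains $\wp_A^m:x^\alpha$ for some $A\in\cA$. Hence $\alpha(A)<m$ and $\wp_A\subseteq\qq$. In the same way we find $B\in\cB$ with $\alpha(B)<m$ and $\wp_B\subseteq\qq$.

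To see that $A$ and $B$ are adjacent, consider the exact sequence
\[
0\longrightarrow R\longrightarrow S/P\oplus S/Q\longrightarrow S/(P+Q)\longrightarrow 0 .
\]
The associated primes of the middle term are the $\wp_H$ with $H\in\FD$, and $\qq$ is not one of them because no facet contains $A\cup B$. So, after localizing at $\qq$, the middle term has positive depth and the last term has depth $0$. The depth lemma gives $\depth R_\qq\leq 1$, and then $\dim R_\qq\leq 1$ because $R$ is Cohen-Macaulay. It follows that
\[
|B\setminus A|=\height(\wp_{A\cup B}/\wp_A)\leq\dim R_\qq\leq 1,
\]
and likewise $|A\setminus B|\leq 1$. Neither facet contains the other, so both numbers equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $\D$ by $\D^c$, we have to show that {\it the rings $S/\JDm$, $m\geq 1$, are all Cohen-Macaulay if and only if $\D$ is a matroid.}

\smallskip
{\it If-part.} Let $d$ be the cardinality of the facets, so that $\dim S/\JDm=n-d$. By \eqref{member}, the monomials outside $\JDm$ are those of the finitely many classes $C(F,\beta)$ with $\beta(F)<m$. List these classes as $C_1,\ldots,C_r$ in weakly decreasing order of $v$. Let $F_k$ be the facet of $C_k$, and $u_k$ the monomial given by Proposition \ref{classes}. Writing $I_k$ for the $K$-span of $\JDm\cup C_1\cup\cdots\cup C_k$, we get a chain
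\begin{equation}\label{chain}
\JDm=I_0\subset I_1\subset\cdots\subset I_r=S .
\end{equation}

Take $x^\alpha\in C_k$. If $j\notin F_k$, then $x_jx^\alpha\in C_k$ by Proposition \ref{classes}. If $i\in F_k$, then multiplication by $x_i$ raises the weight of $F_k$, while the other facets were already heavier and lose no weight. So $v(x_ix^\alpha)>v(x^\alpha)$, which implies $x_ix^\alpha\in I_{k-1}$.

Hence every $I_k$ is an ideal, and $\wp_{F_k}I_k\subseteq I_{k-1}$. The homomorphism
\[
S/\wp_{F_k}\longrightarrow I_k/I_{k-1},\qquad 1\longmapsto u_k,
\]
maps the monomial basis of $S/\wp_{F_k}$ bijectively onto the $K$-basis $C_k$, so it is an isomorphism. Thus each factor of \eqref{chain} is a polynomial ring in $n-d$ variables, and has depth $n-d$. By the depth lemma $\depth S/\JDm\geq n-d$, that is, $S/\JDm$ is Cohen-Macaulay.

\smallskip
{\it Only if-part.} Let $F,G\in\FD$ and $i\in F\setminus G$. Choose any $m>|G\setminus F|$ and set
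\[
\alpha(t)=\begin{cases}
0 & \text{if } t\in F\setminus\{i\},\\
m-1 & \text{if } t=i,\\
1 & \text{if } t\in G\setminus F,\\
m & \text{if } t\notin F\cup G.
\end{cases}
\]
Then $\alpha(F)=m-1$ and $\alpha(G)=|G\setminus F|<m$. Lemma \ref{adjacent} with $\cA=\{F\}$ gives a facet $F-h+j$, where $h\in F$ and $j\notin F$, such that $\alpha(F-h+j)\leq m-1=\alpha(F)$. Therefore
\[
0<\alpha(j)\leq\alpha(h)<m .
\]
This forces $h=i$ and $j\in G\setminus F$, as the exchange axiom requires.
\end{proof}

\begin{remark}\label{credits}
Criterion \eqref{local} is the classical optimality test for a basis of minimum weight, part of the theory of the greedy algorithm (see \cite{Ed} and \cite[Section 1.8]{Ox}), and perturbing weights is a standard way to break ties. Exchanges at a facet of minimum weight already occur in \cite{Va}, where they bound the number of generators of $\JDm$. The closest relatives of the if-part are in \cite{BS} and \cite{LM}. There the pairs $(F,\beta)$ index the components of the polarization, whose variables are ordered first by level and then by vertex, much as $w_\alpha$ orders the vertices.

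The proof of Lemma \ref{adjacent} is the usual argument for Hartshorne's connectedness theorem \cite{Ha}, keeping track of one monomial. The facets $H$ with $\alpha(H)<m$ correspond to those of the complex $\D_{\mathbf a}$ of \cite{MT}, and the lemma could also be deduced from \cite[Theorem 1.6]{MT}. What we add is the direct construction of \eqref{chain} from the function $v$, and the one-step deduction of the exchange axiom from the lemma.
\end{remark}

The same arguments recover two known refinements of Theorem \ref{main}. For a monomial ideal $I$, the ring $S/I$ is {\it clean} if some finite chain of monomial ideals from $I$ to $S$ has all its factors of the form $S/\wp$, with $\wp$ a minimal prime of $I$.

\begin{corollary}[Bandari-Soleyman Jahan]\label{clean}
If $\D$ is a matroid, then $S/\Idm$ is clean for every $m\geq 1$.
\end{corollary}

\begin{proof}
Take the chain \eqref{chain} for the matroid $\D^c$.
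\end{proof}

\begin{example}
Let $\D$ have facets $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, and let $m=2$. Then
\[
\JD^{(2)}=(x_1x_2x_3,\ x_1^2x_2^2,\ x_1^2x_3^2,\ x_2^2x_3^2),
\]
and \eqref{chain} is obtained by adjoining the following nine monomials, from left to right.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
u_k & x_1x_3^2,\ x_2x_3^2 & x_1x_2^2,\ x_2x_3 & x_1x_2,\ x_1x_3 & x_3 & x_2 & 1\\ \hline
F_k & \{1,2\} & \{1,3\} & \{2,3\} & \{1,2\} & \{1,3\} & \{2,3\}\\ \hline
v(u_k) & 14/8 & 13/8 & 11/8 & 6/8 & 5/8 & 3/8
\end{array}
\]
\end{example}

For the second refinement, recall that a ring $R$ satisfies $(S_2)$ if $\depth R_\qq\geq\min\{2,\dim R_\qq\}$ for all its primes $\qq$.

\begin{corollary}[Terai-Trung]\label{single}
If $S/\Idm$ satisfies $(S_2)$ for some $m\geq 3$, then $\D$ is a matroid.
\end{corollary}

\begin{proof}
By duality we may assume instead that $R=S/\JDm$ satisfies $(S_2)$. In Lemma \ref{adjacent}, Cohen-Macaulayness served only to pass from $\depth R_\qq\leq 1$ to $\dim R_\qq\leq 1$, so the lemma remains valid. As $m\geq 3$, the only if-part above proves the exchange axiom whenever $|G\setminus F|\leq 2$.

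Suppose that the axiom fails for some $F,G\in\FD$ and $i\in F\setminus G$, and put $U=F\cup G$. Let $\cA$ be the set of facets $A$ such that $i\in A\subseteq U$ and $A-i+j\notin\FD$ for all $j\in U\setminus A$. Then $F\in\cA$ and $G\notin\cA$. Apply Lemma \ref{adjacent} with $\alpha$ equal to $0$ on $U$ and to $m$ elsewhere. It gives adjacent facets $A,B\subseteq U$ with $A\in\cA$ and $B\notin\cA$.

Since $A\in\cA$, the adjacent facet $B$ contains $i$. Since $B\notin\cA$, there is then a facet $B'=B-i+j\subseteq U$. Now $i\in A\setminus B'$ and $|B'\setminus A|\leq 2$, so $A-i+j'$ is a facet for some $j'\in B'\setminus A\subseteq U\setminus A$. This contradicts $A\in\cA$.
\end{proof}

\end{document}
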